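\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Oo}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\F}{\mathcal F}
\newcommand{\Pp}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathbb L}
\newcommand{\s}{\mathbf s}
\newcommand{\vv}{\underline v}
\newcommand{\kk}{\underline k}
\newcommand{\wt}{\mathsf w}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\title{The motivic Poincar\'e series of a plane curve singularity in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
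The motivic Poincar\'e series of a plane curve singularity describes the orders of a function on the branches. For every $n$ we compute the analogous series for the determinant of an $n\times n$ matrix of functions. The answer is an explicit formula in terms of the embedded resolution, and for $n=1$ it is the formula of E.~Gorsky. In every rank the series is therefore a topological invariant. Its numerator is a polynomial with a functional equation, and at $q=1$ the series becomes the $n$th power of the ordinary Poincar\'e series.
\end{abstract}

\tableofcontents

\section{Introduction}

A.~Campillo, F.~Delgado and S.~Gusein-Zade found that the Alexander polynomial of an algebraic link can be read off from the orders of functions on the branches of the singularity.

Let $C=C_1\cup\dots\cup C_r$ be a reduced plane curve singularity, and let $f_\alpha\in\Oo=\mathbb C[[x,y]]$ be the equations of its branches. Put
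$$v_\alpha(g)=\dim\Oo/(f_\alpha,g),\qquad t^{\vv}=t_1^{v_1}\cdots t_r^{v_r}.$$
The integral $P(t)$ of $t^{\vv}$ over $\mathbb P\Oo$ against the Euler characteristic is the Alexander polynomial $\Delta(t)$ for $r>1$, and $\Delta(t)/(1-t)$ for $r=1$ (\cite{cdg}). Integration against the motivic measure gives the motivic Poincar\'e series (\cite{cdg3}), which depends on $q=\LL^{-1}$. Gorsky (\cite{gor}, Theorem 3) gave a finite algorithm computing it from an embedded resolution.

We extend this result from functions to square matrices of any size. Write $(z)_n=(1-z)(1-qz)\cdots(1-q^{n-1}z)$.

\begin{definition}
The motivic Poincar\'e series of rank $n$ and its reduced version are
$$P_n(t)=\frac1{(q)_n}\int_{\Mat_n(\Oo)}t^{\vv(\det g)}\,d\mu,\qquad
\overline P_n(t)=P_n(t)\prod_{\alpha=1}^r(qt_\alpha)_n .$$
\end{definition}

The series $P_1$ is the one of \cite{cdg3,gor}. It counts principal ideals in the local ring $R$ of $C$, and $P_n$ counts free submodules of $R^n$. For $n=1$ the level sets of $\vv$ are complements of hyperplane arrangements. For $n>1$ they are given by equations of degree $n$, and it is not evident that their classes are polynomials in $\LL$ or that they are constant in equisingular families.

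Our main result, Theorem \ref{main}, is the formula
\begin{multline}\label{formula}
P_n(t)=\sum_{\kk}q^{c(\kk)}t^{M\kk}\,[u^{\kk}]\Big\{
\prod_iH_i(u_i)\,\Pi_{H_i}(u_i)^{\chi(E_i^\circ)}\\
\times\prod_\sigma A_\sigma(u_{i(\sigma)},u_{j(\sigma)})
\prod_\alpha A_{H_{i(\alpha)}}(u_{i(\alpha)},t_\alpha)\Big\}.
\end{multline}
It has one factor for each vertex, edge and arrow of the resolution graph. For $n=1$ the series $H_i$ and $A_\sigma$ are the same throughout the graph. For $n>1$ they change at each blow-up by an explicit rule. We deduce the following properties.

\begin{enumerate}
\item[\bf 1.] {\bf Invariance.} $P_n$ depends only on $n$ and the topological type of $C$. Each of its coefficients is a polynomial in $q^n$ over $\mathbb Q(q)$, the same for all $n$.

\item[\bf 2.] {\bf Polynomiality.} $\overline P_n\in\mathbb Z[q,t_1,\dots,t_r]$. Its degree in $t_\alpha$ is $nl_\alpha$, where $l_\alpha=2\delta(C_\alpha)+\sum_{\beta\ne\alpha}C_\alpha\cdot C_\beta$.

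\item[\bf 3.] {\bf Deleting a branch.} Setting $t_r=1$ in $\overline P_n$ gives $(q)_n$ times the reduced series of $C_1\cup\dots\cup C_{r-1}$. If $r=1$ it gives $1$.

\item[\bf 4.] {\bf Symmetry.}
$$\overline P_n\Big(\frac1{q^nt_1},\dots,\frac1{q^nt_r}\Big)=q^{-n^2\delta(C)}\prod_\alpha t_\alpha^{-nl_\alpha}\cdot\overline P_n(t).$$

\item[\bf 5.] {\bf Roots of unity.} If $m$ divides $n$ and $q$ is a primitive $m$th root of unity, then $P_n(t)=P(t_1^m,\dots,t_r^m)^{n/m}$.
\end{enumerate}

In Section 2 we rewrite $P_n$ as an integral over modules, and Section 3 treats a smooth curve. Section 4 contains the formula and its proof. The main step is Proposition \ref{toric}, which factors the integral over the modules with a given Newton polygon. Section 5 gives examples, and Sections 6 and 7 prove properties 2--5. Four lemmas are proved in the Appendix.

In rank one the series was also studied by Moyano-Fern\'andez and Z\'u\~niga-Galindo (\cite{mozu}), and Gorsky and N\'emethi (\cite{gn}) identified its coefficients with link Floer homology. In higher rank, Huang and Jiang (\cite{hj}) counted the submodules of $R^n$ by colength for the curves $y^2=x^m$. Submodules of $\widetilde R^n$, where $\widetilde R$ is the normalization, were counted for torus knots by Huang, Jiang and Oblomkov (\cite{hjo}), and for all irreducible curves by Oblomkov (\cite{obl}), who leaves $R^n$ aside. We know of no earlier computation of $P_n$, $n>1$, for general $C$. We do not treat non-free submodules, and we do not know a Floer-theoretic meaning of $P_n$ for $n>1$.

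The reduction by slopes in Section 4 is modelled on Waldspurger's computation of Shalika germs (\cite{wal}). The lattice path sums are those of Kivinen and Tsai (\cite{kt}), and Lemma \ref{hecke} can be viewed as a dual form of their recursion. We derive it from the theorem of Morton and Samuelson (\cite{ms}).

\section{Poincar\'e series in higher rank}

\subsection{Motivic measure}

Let $\oo=\mathbb C[[x]]$ and
$$\mathcal K=K_0(\mathrm{Var}_{\mathbb C})[q,\ (1-q^j)^{-1}:j\ge1].$$
This ring maps to the completed ring used in \cite{cdg3,gor}. A \emph{cylinder} in $\Mat_n(\Oo)$ or $\Mat_N(\oo)$ is the preimage of a constructible subset $Z$ of a jet space $J$. Its measure is $[Z]q^{\dim J}$. Power series are integrated coefficientwise, and $t_\alpha^\infty=0$. All the algebraic groups below are extensions of products of general linear groups by unipotent groups. Their torsors are Zariski locally trivial, and their classes are invertible in $\mathcal K$.

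Let $Q_{n,\vv}$ be the variety of submodules $L=gR^n\subset R^n$ with $\vv(\det g)=\vv$. Such an $L$ has colength $|\vv|=\sum v_\alpha$, so its bases form a set of measure $(q)_nq^{n|\vv|}$. Hence
\begin{equation}\label{quot}
P_n(t)=\sum_{\vv}[Q_{n,\vv}]\,q^{n|\vv|}t^{\vv}.
\end{equation}

\subsection{A measure on modules}

By a \emph{module} we mean $\F=\coker g$, where $g$ is a square matrix over $\Oo$ with $\det g\ne0$. Its support is the divisor of $\det g$. The number $\F\cdot f=\dim\F/f\F$ is the intersection index of the support with $\{f=0\}$.

If $\F\cdot x=N$ is finite, then $\F$ is free of rank $N$ over $\oo$. So $\F\cong\F_\gamma=\coker(y-\gamma)$ for some $\gamma\in\Mat_N(\oo)$ with $\gamma(0)$ nilpotent. Let $Z$ be a set of isomorphism classes on which $\F\cdot x$ is bounded. We call it \emph{cylindric} if all the sets $Z_N=\{\gamma\in\Mat_N(\oo):\gamma(0)\text{ nilpotent},\ \F_\gamma\in Z\}$ are cylinders, and we put
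$$\nu(Z)=\sum_N\mu(Z_N)/(q)_N .$$

\begin{lemma}\label{measure}
If $Z$ is cylindric and its modules are minimally generated by $\ell$ elements, then
$$\mu\{g\in\Mat_n(\Oo):\coker g\in Z\}=(q)_n\,\nu(Z)\prod_{i=0}^{\ell-1}(1-q^{n-i}).$$
A cylindric set is cylindric, with the same $\nu$, in all coordinates for which $\F\cdot x$ is bounded on it. The same holds for modules equipped with a flag of submodules of given finite colengths.
\end{lemma}

The proof is in the Appendix.

We shall also use the \emph{Fitting decomposition}. Partition $\mathbb C$ into finitely many constructible parts. A free $\oo/x^m$-module with an endomorphism splits uniquely according to the parts containing the eigenvalues modulo $x$. The normalized measure $\mu/(q)_N$ is the class of a set of matrices over $\oo/x^m$ divided by $[GL_N(\oo/x^m)]$. It is therefore multiplicative with respect to this splitting.

\subsection{Local series}

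Let $H(z)=\sum h_kz^k$ with $h_0=1$. Write formally $H=\prod_j(1-\xi_jz)^{-1}$. The monomial symmetric functions $\mathrm m_\lambda(H)$ of the $\xi_j$ are integer polynomials in the $h_k$. For a finite-dimensional space $V$ with an operator put
$$\wt_H(V)=\sum_{\lambda=(\lambda_1,\lambda_2,\dots)}\xi^\lambda\,[\mathrm{Fl}_\lambda(V)],$$
where $\mathrm{Fl}_\lambda(V)$ is the variety of invariant flags with quotients of dimensions $\lambda_j\ge0$. Under an integral this means that we measure pairs (point, flag).

The weight $\wt_H$ is multiplicative under Fitting decompositions. For a nilpotent operator it is symmetric in the $\xi_j$, and $H\mapsto\wt_H$ takes products to Hall products (\cite{mac}, Chapter II). The series $1/(1-\xi z)$ goes to $\xi^{\dim V}$. By M\"obius inversion, $1-\xi z$ goes to the function equal to $(-\xi)^j\LL^{j(j-1)/2}$ on the zero operator of size $j$, and to $0$ elsewhere. The $q$-binomial theorem now gives, for a nilpotent operator with $\ell$ Jordan blocks,
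\begin{equation}\label{start}
\wt_{H_0}(V)=\prod_{i=0}^{\ell-1}(1-q^{n-i}),\qquad\text{where } H_0(z)=\frac{1-q^nz}{1-z}.
\end{equation}
So Lemma \ref{measure} converts $d\mu/(q)_n$ into $\wt_{H_0}(\F/y\F)\,d\nu$.

\begin{definition}
A \emph{free point} is a point $p$ of a smooth surface together with a smooth curve $B\ni p$ and a series $H$. Given nonzero germs $f=(f_1,\dots,f_r)$ at $p$, possibly units, its \emph{local series} is
$$W_p(u)=\int u^{\F\cdot B}\,\wt_H(\F|_B)\,t^{\F\cdot f}\,d\nu .$$
\end{definition}

Suppose that all $f_\alpha$ are units, and take $B=\{x=0\}$. The nilpotent $k\times k$ matrices have class $\LL^{k^2-k}$. So the pairs (nilpotent matrix, invariant flag of type $\lambda$) have class $[GL_N]\prod_jq^{\lambda_j}/(q)_{\lambda_j}$. By Euler's identity, $W_p$ is then equal to
$$\Pi_H(u)=\prod_{j\ge1}H(q^ju),$$
by which we mean the solution of $\Pi(u)=H(qu)\Pi(qu)$ with $\Pi(0)=1$.

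\section{Example: a smooth curve}

The following computation gives the factor attached to an arrow in (\ref{formula}).

\begin{lemma}\label{smooth}
The integral $\int u^{\F\cdot y}w^{\F\cdot x}\,\wt_H(\F/y\F)\,d\nu$ is equal to
$$A_H(u,w)=(1-w)\sum_{N\ge0}w^N\prod_{j=1}^NH(q^ju).$$
\end{lemma}

\begin{proof}
First let $\gamma$ run over all of $\Mat_N(\oo)$. The matrices whose image is a given sublattice of colength $d$ have measure $(q)_Nq^{Nd}$. By the Hermite normal form, the sublattices of a lattice, counted with weight $(q^Nz)^d$, give $1/(qz)_N$. An invariant flag in $\coker\gamma$ is a chain of lattices. Hence
$$\frac1{(q)_N}\int u^{\ord\det\gamma}\,\wt_H(\coker\gamma)\,d\mu=\prod_i\frac1{(q\xi_iu)_N}=\prod_{j=1}^NH(q^ju).$$
Now split off the invertible part of $\gamma$ by the Fitting decomposition. It does not affect the cokernel and contributes the factor $\sum_Nw^N$.
\end{proof}

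Thus a smooth branch $C_\alpha$ transversal to $B$ has $W_p(u)=A_H(u,t_\alpha)$. The same count of sublattices gives $P_n=1/(qt)_n$ for a smooth curve. By (\ref{start}), the node has $P_n=A_{H_0}(t_1,t_2)$.

\section{Combinatorics}

\subsection{Newton polygons and lattice paths}

A \emph{slope} is a primitive vector $\s=(a,b)$ with $a\ge1$, $b\ge0$. Slopes are ordered by $b/a$. For a positive slope ($b\ge1$) give $x,y$ the weights $\ord_\s x=a$, $\ord_\s y=b$. Choose a basis $x',\theta$ of the group of Laurent monomials, with weights $1$ and $0$. The corresponding open toric divisor is $E_\s=\{x'=0,\ \theta\ne0\}$. On it the germs $f_\alpha$ have strict transforms $\tilde f_\alpha=f_\alpha/x'^{\,\ord_\s f_\alpha}$.

A Newton polygon $\Gamma$ joining $y^N$ to $x^d$ is given by the lattice lengths $k_\s$ of its edges normal to the positive slopes, with $\sum k_\s\s=(N,d)$. Let $c(\Gamma)$ be the number of monomials strictly below $\Gamma$. Put
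$$\langle(N,d),(N',d')\rangle=dN'-Nd',\qquad \ell(\Gamma)=\sum_{\s>\s'}k_\s k_{\s'}\langle\s,\s'\rangle .$$
The area below $\Gamma$ is $(Nd-\ell(\Gamma))/2$, so Pick's formula gives
\begin{equation}\label{pick}
2c(\Gamma)=Nd-\ell(\Gamma)+N+d-\sum k_\s .
\end{equation}

\begin{definition}
For a series $H$ and a slope $\s=(a,b)$ let
$$H_\s(z)=\sum_{k\ge0}z^k\sum_{d_1,\dots,d_{ka}}q^{\sum_i(\lfloor ib/a\rfloor-d_1-\dots-d_i)}\,h_{d_1}\cdots h_{d_{ka}} .$$
The inner sum is over all $d_i\ge0$ such that $d_1+\dots+d_i\le ib/a$ for every $i$, with equality for $i=ka$.
\end{definition}

Regard each $p\in E_\s$ as a free point with the curve $E_\s$, the series $H_\s$ and the germs $\tilde f$. Put
\begin{equation}\label{K}
K_\s(z)=H_\s(z)\prod_{p\in E_\s}\frac{W_p(z)}{\Pi_{H_\s}(z)} .
\end{equation}
Only finitely many factors differ from $1$.

\begin{proposition}\label{toric}
The integral of $\wt_H(\F/y\F)\,t^{\F\cdot f}\,d\nu$ over the modules whose support has Newton polygon $\Gamma$ is
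$$q^{c(\Gamma)}\prod_\s t^{k_\s\ord_\s f}\,[z^{k_\s}]K_\s(z).$$
If the strict transform of the support is also required to miss finitely many points $p$ of the divisors $E_\s$, the same formula holds with these $W_p$ replaced by $1$.
\end{proposition}

\subsection{Reduction to a single slope}

Let $G=GL_N(\mathbb C((x)))$. Extend the standard basis by $\mathbf e_{i+N}=x\mathbf e_i$, and let $I$ be the Iwahori subgroup preserving the lattices $\langle\mathbf e_j:j>i\rangle$. An affine permutation $\omega$ acts by $\mathbf e_i\mapsto\mathbf e_{\omega(i)}$. Let $\rho(i)=i+1$.

Adjoin $\kappa=\LL^{1/2}$ to $\mathcal K$; this is a free extension. Let $\mathcal H_N$ be the Iwahori--Hecke algebra over $\mathbb Z[\kappa^{\pm1},(1-q^j)^{-1}]$. We normalize its basis $T_\omega$ so that $T_i-T_i^{-1}=\kappa-\kappa^{-1}$. The Bernstein elements are
$$Y_j=T_{j-1}^{-1}\cdots T_1^{-1}\rho\,T_{N-1}\cdots T_j .$$
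For a parahoric subgroup $\Pp\supset I$ let $\varepsilon_\Pp$ be the symmetrizing idempotent. For $\Pp=GL_N(\oo)$ we write $\varepsilon_N$.

Let $\Phi$ be a conjugation-invariant function on $G$ whose coefficients are cylindric on each double coset of $I$. Let $\Av$ denote the mean value of $\Phi$ on a coset, and put $\tr T_\omega=\kappa^{\ell(\omega)}\Av(I\omega)$. Multiplication in $\mathcal H_N$ is convolution of measures, and $\Phi(\gamma\gamma')=\Phi(\gamma'\gamma)$. So $\tr$ vanishes on commutators, and
$$\tr(\varepsilon_\Pp T_\omega)=\kappa^{\ell(\omega)}\Av(\Pp\omega).$$

Let $\mathrm h_d$ be the complete symmetric polynomial. By Tamagawa's formula, $\kappa^{(N-1)d}\varepsilon_N\mathrm h_d(Y)$ is the spherical Hecke operator summing over all sublattices of colength $d$ (\cite{mac}, Chapter V, and \cite{hkp}). We have $\prod_jH(Y_j)=\sum\xi^\lambda\mathrm h_\lambda(Y)$. On the locus $\ord\det\gamma=d$, the Haar measure giving $GL_N(\oo)$ volume one is $q^{-Nd}d\mu/(q)_N$. Therefore
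\begin{multline}\label{tam}
\frac1{(q)_N}\int_{\gamma\in\Mat_N(\oo),\ \ord\det\gamma=d}\wt_H(\coker\gamma)\,\Phi\,d\mu\\
=\kappa^{-(N+1)d}\,\tr\big(\varepsilon_N[H(Y_1)\cdots H(Y_N)]_{\deg d}\big).
\end{multline}

The embeddings $\mathcal H_N\otimes\mathcal H_{N'}\to\mathcal H_{N+N'}$, which shift the indices of $T_i,Y_j$ in the second factor by $N$, make
$$\mathcal A=\bigoplus_N\mathcal H_N/[\mathcal H_N,\mathcal H_N]$$
an algebra. For $|\lambda|=k$ and $\s=(a,b)$ let $\Pp_{\lambda,\s}\subset GL_{ka}(\oo)$ be the parahoric subgroup whose sequence of block sizes is $\lambda$ repeated $a$ times. Define elements of $\mathcal A$ by
$$\beta_{k,\s}=\varepsilon_{\Pp_{(k),\s}}\,\rho^{kb},\qquad\beta_{\lambda,\s}=\beta_{\lambda_1,\s}\beta_{\lambda_2,\s}\cdots.$$
Products over slopes are taken in decreasing order, and sums containing $\mathrm m_\lambda$ run over partitions. The next three lemmas are proved in the Appendix.

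\begin{lemma}\label{hecke}
In each bidegree $(N,d)$ of $\mathcal A$,
$$\sum_N\varepsilon_NH(Y_1)\cdots H(Y_N)=\prod_{\s}\ \sum_\lambda\kappa^{(1-a)|\lambda|}\,\mathrm m_\lambda(H_\s)\,\beta_{\lambda,\s}.$$
\end{lemma}

\begin{lemma}\label{hn}
Let $|\lambda^\s|=k_\s$ and $\ell=\sum_{\s>\s'}k_\s k_{\s'}\langle\s,\s'\rangle$. Then
$$\tr\prod_\s\beta_{\lambda^\s,\s}=\kappa^{\ell}\Av\Big(\prod_\s\Pp_{\lambda^\s,\s}\,\rho^{k_\s b}\Big),$$
where the product on the right is a set of block-diagonal matrices.
\end{lemma}

\begin{lemma}\label{pure}
For a positive slope $\s$ and $\Phi(\gamma)=t^{\F_\gamma\cdot f}$,
$$\sum_{|\lambda|=k}\mathrm m_\lambda(H_\s)\Av(\Pp_{\lambda,\s}\,\rho^{kb})=t^{k\ord_\s f}\,[z^k]K_\s(z).$$
Requiring the strict transform of the support to miss $p\in E_\s$ replaces $W_p$ by $1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{toric}]
Let $\Phi(\gamma)=t^{\F_\gamma\cdot f}$ if the curve $\det(y-\gamma)=0$ has polygon $\Gamma$ and misses the prescribed points, and $\Phi(\gamma)=0$ otherwise. Each coefficient of $\Phi$ depends on a finite jet of the characteristic polynomial. Apply (\ref{tam}), then Lemmas \ref{hecke} and \ref{hn}.

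All eigenvalues of a matrix in $\Pp_{\lambda,\s}\rho^{kb}$ have order $b/a$. So only the terms with $|\lambda^\s|=k_\s$ for positive $\s$, and with no factor of slope $(1,0)$, survive. On them $\Phi$ is a product over the blocks, and Lemma \ref{pure} applies to each block. The total exponent of $\kappa$ is
$$-(N+1)d+\sum k_\s(1-a)+\ell(\Gamma),$$
which equals $-2c(\Gamma)$ by (\ref{pick}).
\end{proof}

\subsection{One blow-up}

For a series $S$ in $z$ and other variables put
$$\G_\tau S=\sum_{m\ge0}q^{m(m+1)/2}\,\tau^m\,[z^m]S .$$
Call a series $A(u,w)$ \emph{admissible} if $A-1$ is divisible by $uw$. The series $A_H$ is admissible.

\begin{definition}
The \emph{splitting} of an admissible series $A$ is the unique triple $(A',H,A'')$, with $A',A''$ admissible and $H(0)=1$, such that
$$A(u,w)=\G_{uw}\big(A'(u,z)\,H(z)\,A''(z,w)\big).$$
\end{definition}

The map $\G_{uw}$ sends $u^iz^j$, $z^j$, $z^jw^i$ ($i,j\ge1$) to unit multiples of $u^{i+j}w^j$, $u^jw^j$, $u^jw^{i+j}$. So the coefficients of the triple are determined one at a time, in order of total degree.

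For a family $\mathbf K=(K_\s)$ of series with constant term $1$, indexed by the positive slopes, put
$$\Sigma\mathbf K(u,w)=\sum_\Gamma q^{c(\Gamma)}u^dw^N\prod_\s[z^{k_\s}]K_\s .$$
Lemma \ref{smooth} and Proposition \ref{toric}, with all $f_\alpha=1$, show that
\begin{equation}\label{AH}
A_H=\Sigma(H_\s).
\end{equation}
Define the families $\mathbf K'$ and $\mathbf K''$ by $K'_{(a,b)}=K_{(a,a+b)}$ and $K''_{(a,b)}=K_{(a+b,b)}$.

\begin{lemma}\label{split}
The splitting of $\Sigma\mathbf K$ is $(\Sigma\mathbf K',K_{(1,1)},\Sigma\mathbf K'')$.
\end{lemma}

\begin{proof}
Let $m$ be the least total degree on $\Gamma$. The edges with $a<b$ and with $a>b$ give polygons $\Gamma'$ and $\Gamma''$ in the coordinates $(x,y/x)$ and $(x/y,y)$. Then
$$m=N'+k_{(1,1)}+d'',\qquad d=m+d',\qquad N=m+N''.$$
A monomial below $\Gamma$ either has degree less than $m$ or corresponds to a monomial below exactly one of $\Gamma',\Gamma''$. So $c(\Gamma)=m(m+1)/2+c(\Gamma')+c(\Gamma'')$.
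\end{proof}

A \emph{corner} is a point $p$ with two transversal curves $\{y=0\}$, $\{x=0\}$ and an arbitrary family $\mathbf H=(H_\s)$. Given germs $f$ at $p$, define $K_\s$ by (\ref{K}) and put
$$W_p(u,w)=\Sigma\big(K_\s(t^{\ord_\s f}z)\big).$$
If all $f_\alpha$ are units, then $W_p=\Sigma\mathbf H$.

Blow up a point $p$ which is a corner, a free point with $B=\{y=0\}$, or the origin of the plane. In the last two cases let $\mathbf H$ be the family $(H_\s)$ formed from $H$, respectively from $H_0$. Give the new divisor $E$ the series $H_{(1,1)}$. Its intersections with the old curves are corners: $p'$ on $\{y=0\}$ with the family $\mathbf H'$, and $p''$ on $\{x=0\}$ with the family $\mathbf H''$. There are two, one or no such corners. All other points of $E$ are free. At each point of $E$ we use the strict transforms of $f$.

\begin{lemma}\label{blowup}
Let $\tau=t^{\mult_pf}$, $\Pi=\Pi_{H_{(1,1)}}$ and $V=H_{(1,1)}\prod_{o\in E\ \mathrm{free}}W_o/\Pi$. Then
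\begin{align*}
W_p(u,w)&=\G_{uw\tau}\big(W_{p'}(u,z)V(z)W_{p''}(z,w)\big)&&\text{for a corner},\\
W_p(u)&=\G_{u\tau}\big(W_{p'}(u,z)V(z)\Pi(z)\big)&&\text{for a free point},\\
P_n(t)&=\G_{\tau}\big(V(z)\Pi(z)^2\big)&&\text{for the origin}.
\end{align*}
\end{lemma}

\begin{proof}
The first formula follows from Lemma \ref{split}, because $\ord_{(a,a+b)}f=a\mult_pf+\ord_{(a,b)}\tilde f$ at $p'$, and similarly at $p''$.

For the other two, let $S$ be a set of at least two free points of $E$ not on the strict transform of $f$. Choose the coordinates so that $\{x=0\}$ points at an element of $S$. In the case of the origin, let $\{y=0\}$ point at another one. The strict transform of the support of $\F$ misses the first point exactly when the polygon has no edges with $a>b$. It misses the second exactly when there are no edges with $a<b$.

Now use Proposition \ref{toric} and Lemma \ref{split}, and for the origin also Lemma \ref{measure} and (\ref{start}). They show that the integral over the modules missing $S$ is the claimed right-hand side with an extra factor $\Pi^{-|S|}$ under $\G$.

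Fix a monomial in $u,t$ of total degree $e$. Only supports of multiplicity at most $e$ contribute to it, and their strict transforms meet $E$ in at most $e$ points. Take disjoint sets $S_1,S_2$ of $e+1$ points as above, and let $\chi_o$ be the indicator function of missing $o$. On the modules in question
$$1=\prod_{j=1,2}\Big(1-\prod_{o\in S_j}(1-\chi_o)\Big).$$
The right side expands into products of at least two distinct $\chi_o$. Integration replaces each $\chi_o$ by $\Pi^{-1}$. The resulting factor is $(1-(1-\Pi^{-1})^{e+1})^2$, which is congruent to $1$ modulo $z^{e+1}$.
\end{proof}

\subsection{The algorithm}

Fix an embedded resolution of $C$ obtained by $s\ge1$ blow-ups, with exceptional divisors $E_1,\dots,E_s$. We attach a series $H_i$ to each $E_i$ and a series $A_\sigma$ to each point $\sigma=E_{i(\sigma)}\cap E_{j(\sigma)}$.

\begin{enumerate}
\item Split $A_{H_0}$, where $H_0=(1-q^nz)/(1-z)$. The middle term is $H_1$.
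\item If the $l$th centre lies on a single divisor $E_i$, split $A_{H_i}$ as $(A',H_l,A'')$. The point $E_i\cap E_l$ receives $A'(u_i,u_l)$.
\item If the $l$th centre is $E_i\cap E_j$, with the series $A(u_i,u_j)$, split $A$ as $(A',H_l,A'')$. The two new points receive $A'(u_i,u_l)$ and $A''(u_l,u_j)$.
\end{enumerate}

Let the strict transform of $C_\alpha$ meet $E_{i(\alpha)}$. Let $E_i^\bullet$ be $E_i$ minus the other divisors, and let $E_i^\circ$ be $E_i^\bullet$ minus the strict transform of $C$. Put $M=(m_{ij})=-(E_i\cdot E_j)^{-1}$. For $\kk\in\mathbb Z_{\ge0}^s$ put
$$t^{M\kk}=\prod_\alpha t_\alpha^{(M\kk)_{i(\alpha)}},\qquad
c(\kk)=\frac12\Big(\sum_{i,j} m_{ij}k_i\big(k_j+\chi(E_j^\bullet)\big)-\sum_i k_i\Big).$$

\begin{theorem}\label{main}
For every reduced plane curve singularity, every embedded resolution and every $n\ge1$, formula (\ref{formula}) holds in $\mathcal K[[t_1,\dots,t_r]]$.
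\end{theorem}

\begin{proof}
Consider any intermediate surface of the resolution. For a vector $\kk$ indexed by its divisors define $e_i=k_i+\sum e_j$, the sum being over those $j$ for which the $j$th centre lies on $E_i$. Let $\mult_if$ be the vector of multiplicities of the strict transforms at the $i$th centre. We claim that
\begin{multline*}
P_n=\sum_{\kk}\prod_iq^{e_i(e_i+1)/2}\,t^{e_i\mult_if}\\
\times[u^{\kk}]\Big\{\prod_i\Big(H_i\,\Pi_{H_i}^{\chi(E_i^\bullet)}\prod_{p\in E_i^\bullet}\frac{W_p}{\Pi_{H_i}}\Big)(u_i)\prod_\sigma W_\sigma\Big\}.
\end{multline*}
By (\ref{AH}) and Lemma \ref{split}, the series given to the divisors in Section 4.3 are the $H_i$, and the family $\mathbf H$ of a corner $\sigma$ has $\Sigma\mathbf H=A_\sigma$.

After one blow-up the claim is the third formula of Lemma \ref{blowup}. At each later centre $p$ substitute the first or second formula for $W_p$. Its $m$th term lowers $k_i$ by $m$ for the divisors through $p$ and gives the new divisor $k=e=m$. The old $e_i$ do not change, so the claim follows by induction.

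On the final surface the strict transform of $C$ avoids the corners, so $W_\sigma=A_\sigma$. At the point where $C_\alpha$ meets $E_{i(\alpha)}$, Lemma \ref{smooth} gives $W_p(u)=A_{H_{i(\alpha)}}(u,t_\alpha)$. At the other free points $W_p=\Pi_{H_i}$.

Finally, the $e_i$ are the multiplicities of a curve whose strict transform has intersection index $k_i$ with $E_i$. Noether's formula gives $\sum e_i\mult_if_\alpha=(M\kk)_{i(\alpha)}$ and $\sum e_i^2=\sum m_{ij}k_ik_j$. The sum $\sum e_i$ is the intersection index of this strict transform with the relative canonical divisor. By adjunction, that divisor has coefficients $\sum_jm_{ij}\chi(E_j^\bullet)-1$. Hence $\sum e_i(e_i+1)/2=c(\kk)$.
\end{proof}

Property 1 follows, since $n$ enters only through $H_0$. The entries of $M$ are positive, so each coefficient of (\ref{formula}) is a finite sum. With the degree bound of Theorem \ref{sym} below, this is a finite algorithm for $\overline P_n$.

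\section{Examples}

\subsection{Rank one}

The functions with a given one-edge Newton polygon $\Gamma$ have measure $q^{c(\Gamma)}(1-q)^2$. For $n=1$, Proposition \ref{toric} therefore gives $(H_0)_\s=H_0$ for all positive $\s$. Hence
$$H_i=\frac{1-qz}{1-z},\qquad\Pi_{H_i}=\frac1{1-qu},\qquad A_\sigma=A_{H_i}=\frac{\phi(u,w)}{(1-qu)(1-qw)},$$
where $\phi(u,w)=1-qu-qw+quw$. Formula (\ref{formula}) becomes
$$\overline P_1=\sum_{\kk}q^{c(\kk)}t^{M\kk}\,[u^{\kk}]\,
\frac{\prod_\sigma\phi(u_{i(\sigma)},u_{j(\sigma)})\prod_\alpha\phi(u_{i(\alpha)},t_\alpha)}{\prod_i(1-u_i)(1-qu_i)} .$$
This is the content of Lemmas 5 and 6 of \cite{gor}. Theorem 3 there is obtained from them by collecting terms.

\subsection{One divisor}

For $r$ distinct lines
$$P_n=\G_{t_1\cdots t_r}\Big(H_1(z)\,\Pi_{H_1}(z)^{2-r}\prod_\alpha A_{H_1}(z,t_\alpha)\Big).$$
Here $H_1$ counts Dyck paths by area and number of peaks. With $\eta=1-q^n$,
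$$H_1=1+\eta z+(\eta^2+q\eta)z^2+\big(\eta^3+(2q+q^2)\eta^2+q^3\eta\big)z^3+\cdots.$$
In particular, $P_n$ does not depend on the cross-ratios of the lines.

\subsection{Three divisors}

The cusp allows an independent check. The maximal ideal of $R$ is $\zeta^2\mathbb C[[\zeta]]$, where $\zeta$ is a uniformizer. Sorting matrices by the corank $k$ of $g(0)$ gives
$$P_n=\sum_{k=0}^n\frac{(q)_n}{(q)_k(q)_{n-k}}\cdot\frac{q^{k^2}t^{2k}}{(qt)_k}.$$
For $n=2$ the coefficient of $t^6$ is $q^5+2q^6+q^7+q^8$.

In (\ref{formula}) we have $t^{M\kk}=t^{2k_1+3k_2+6k_3}$. The vectors $(3,0,0)$, $(0,2,0)$, $(0,0,1)$ contribute
$$q^6(1+3q+q^2-q^3),\quad q^6(1+2q+q^2-q^3),\quad q^5(1-4q^2-q^3+2q^4),$$
and these add up to the same polynomial. The reduced series is
$$\overline P_2=1-(q+q^2)t+(q+q^2+q^3)t^2-(q^3+q^4)t^3+q^4t^4 .$$
It equals $(1-t+t^2)^2$ at $q=1$ and $1-t^2+t^4$ at $q=-1$.

\section{Symmetry}

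Over every sufficiently large finite field $\mathbb F$ there is a curve with the same resolution data as $C$, all of whose centres and branches are defined over $\mathbb F$. The proof of Theorem \ref{main} applies to it when classes are read as numbers of $\mathbb F$-points. The size of $\mathbb F$ matters only for the choice of $S_1,S_2$ in Lemma \ref{blowup}. So each coefficient of (\ref{formula}) at $q=1/|\mathbb F|$ is the corresponding Haar integral, for all large $\mathbb F$. This lets us use Fourier analysis, as Bushnell and Reiner did for zeta functions of orders (\cite{br}).

\begin{theorem}\label{sym}
The classes $[Q_{n,\vv}]\in\mathcal K$ are integer polynomials in $\LL$, and properties 2, 3 and 4 hold.
\end{theorem}

\begin{proof}
By (\ref{formula}) and (\ref{quot}), $[Q_{n,\vv}]$ is a quotient of integer polynomials in $\LL$ with monic denominator. It takes integer values at all large prime powers, so it is a polynomial. Measures are bounded by $1$, so its degree is at most $n|\vv|$. Thus $P_n\in\mathbb Z[q][[t]]$. It now suffices to prove the remaining assertions over large finite fields.

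Let $D=\prod_\alpha\mathbb F((\zeta_\alpha))$ be the total ring of fractions of $R$. Define the Fourier transform on $\Mat_n(D)$ by the trace and residue pairing, for which $\Mat_n(\widetilde R)$ is self-dual and has volume $1$. For a locally constant function $\psi$ with compact support put
$$Z(\psi,t)=\prod_\alpha(qt_\alpha)_n\int\psi(g)\,t^{\vv(\det g)}\,dg .$$
By Godement and Jacquet (\cite{gj}, Theorem 3.3, for the trivial representation in each factor), $Z(\psi,t)$ is a Laurent polynomial and
$$Z(\widehat\psi,q^{-n}t^{-1})=Z(\psi,t).$$

Let $\psi$ be the indicator function of $\Mat_n(R)$. Then $Z(\psi,t)$ is a constant multiple of $\overline P_n(t)$. The ring $R$ is Gorenstein with conductor $\prod\zeta_\alpha^{l_\alpha}\mathbb F[[\zeta_\alpha]]$. So $R^\perp=\epsilon R$ for some $\epsilon\in D$ with $v_\alpha(\epsilon)=-l_\alpha$. Hence $\widehat\psi(g)=q^{n^2\delta(C)}\psi(g/\epsilon)$, and
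$$\overline P_n(t)=q^{n^2\delta(C)}\prod_\alpha t_\alpha^{nl_\alpha}\cdot\overline P_n(q^{-n}t^{-1}).$$
This is property 4. Since $\overline P_n$ is a power series with constant term $1$, property 2 follows.

The matrices whose determinant vanishes on $C_r$ have measure zero. So putting $t_r=1$ in the integral deletes $C_r$, which gives property 3.
\end{proof}

\section{Relation to the Alexander polynomial}

Recall that $P(t)$ is the value of $P_1(t)$ at $q=1$.

\begin{theorem}
Let $m$ divide $n$, and let $q$ be a primitive $m$th root of unity. Then $P_n(t)=P(t_1^m,\dots,t_r^m)^{n/m}$. In particular, an irreducible curve has $\overline P_n(t)=\Delta(t^m)^{n/m}$.
\end{theorem}

\begin{proof}
Take a prime $\ell\equiv1\pmod m$ and a large prime field $\mathbb F$ such that $|\mathbb F|$ has order $m$ modulo $\ell$. The $\ell$th roots of unity generate an extension $\mathbb F'$ of degree $m$. The group $(\mathbb Z/\ell)^{n/m}$ acts by them on $R^n\cong(R\otimes\mathbb F')^{n/m}$, and its image spans the algebra $\mathbb F'^{\,n/m}$.

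So the invariant free submodules are exactly the direct sums of $n/m$ principal ideals of $R\otimes\mathbb F'$. Multiplication by $g\in R\otimes\mathbb F'$ has a determinant of order $m\,\vv(g)$. Count points modulo $\ell$, and use (\ref{quot}) and $|\mathbb F'|\equiv1$. We find that the coefficient of a given monomial $t^{\vv}$ in $P_n(t)-P(t^m)^{n/m}$ vanishes modulo $\ell$ at $q=1/|\mathbb F|$.

This coefficient lies in $\mathbb Z[q]$. Its resultant with the $m$th cyclotomic polynomial is thus divisible by infinitely many primes $\ell$, and is zero.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{measure}]
Fix $N$, and let $Z_N$ be defined modulo $x^m$. Let $X$ be the set of quotients of $(\Oo/x^m)^n$ isomorphic to $\F_\gamma/x^m$ for some $\gamma\in Z_N$. They are killed by $y^{mN}$, so everything takes place in finite jets.

A point of $X$ is a matrix $\gamma$ modulo $x^m$ together with $n$ generating vectors, up to the free action of $GL_N(\oo/x^m)$. Hence
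$$[X]=\frac{\mu(Z_N)}{(q)_N}\,\LL^{nmN}\prod_{i<\ell}(1-q^{n-i}).$$
Each quotient is flat over $\oo/x^m$. Its kernel is therefore a free $\Oo/x^m$-module of rank $n$ and colength $mN$. The matrices $g$ giving this quotient are the bases of the kernel, and they have measure $(q)_nq^{nmN}$. This proves the formula and shows that the set of matrices $g$ is a cylinder.

This cylinder does not involve coordinates. Its preimage under $\gamma\mapsto\mathrm{diag}(y-\gamma,1,\dots,1)$ is a cylinder in any coordinates. For $n\ge\ell$ the factor multiplying $\nu(Z)$ is invertible, so $\nu(Z)$ does not depend on the coordinates. A general $Z$ is first stratified by $\ell$. If there is a flag, take $m$ larger than its colengths and include the flag in the data of $X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hecke}]
By He and Nie (\cite{hn}), $\mathcal H_N/[\mathcal H_N,\mathcal H_N]$ is a free module. So we may work over $\mathbb Q(\kappa)$, with the $h_j$ as indeterminates.

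\emph{Step 1.} Allow any integer $b$ in $\s=(a,b)$. We claim that the ordered products of the $\beta_{k,\s}$ span $\mathcal A$. Multiplication by the central elements $\rho^N=Y_1\cdots Y_N$ is an automorphism of $\mathcal A$ taking $\beta_{k,(a,b)}$ to $\beta_{k,(a,a+b)}$. So it suffices to treat the subalgebra of $\mathcal H_N$ generated by the $T_i$ and the $Y_j$, without inverses of the latter. Its graded pieces are finite-dimensional, so we may check the claim at $\kappa=1$.

There the class of $Y_1^{d_1}\cdots Y_N^{d_N}\pi$, $\pi\in S_N$, depends only on the pairs (length, sum of exponents) of the cycles of $\pi$. The element $\beta_{k,\s}$ is $1/k$ times the cycle $k\s$, plus terms with more cycles. The claim follows.

\emph{Step 2.} Draw $T_\omega$ on a cylinder by joining $j$ to $\omega(j)$ by straight segments, the steeper strand on top. Close the cylinder into a torus. The moving strand of $Y_j$ passes over the strands with larger index and under the others. So closure is an algebra map from $\mathcal A$ to the HOMFLY skein algebra of the torus (compare \cite{cllss}). It sends $\beta_{k,\s}$ to the simple closed curve $\s$ decorated by the $k$th symmetrizer.

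For every primitive $\s\in\mathbb Z^2$ define skein elements $p_{k\s}$ by
$$\sum_k\beta_{k,\s}z^k=\exp\sum_kp_{k\s}z^k/k .$$
Morton and Samuelson (\cite{ms}) proved that the skein algebra is generated by the $p_{\mathbf x}$, with defining relations
\begin{equation}\label{MS}
[p_{\mathbf x},p_{\mathbf y}]=(\kappa^{\langle\mathbf x,\mathbf y\rangle}-\kappa^{-\langle\mathbf x,\mathbf y\rangle})\,p_{\mathbf x+\mathbf y}.
\end{equation}
Our orientation is fixed by the identity $Y_1-Y_2=\rho T_1-T_1^{-1}\rho\equiv(\kappa-\kappa^{-1})\rho$ for $N=2$.

By the Poincar\'e--Birkhoff--Witt theorem, the products of Step 1 have independent images. Hence closure is injective, (\ref{MS}) holds in $\mathcal A$, and $\mathcal A$ is generated by the elements $p_{(1,d)}=Y_1^d$.

\emph{Step 3.} Consider the quantum torus $U^{\mathbf x}U^{\mathbf y}=\kappa^{\langle\mathbf x,\mathbf y\rangle}U^{\mathbf x+\mathbf y}$. Let $\mathfrak t$ be the completed span of the $U^{(N,d)}$ with $N\ge1$, $d\ge0$. By (\ref{MS}), $U^{\mathbf x}\mapsto p_{\mathbf x}$ is a homomorphism of Lie algebras. It exponentiates to a homomorphism $\Theta$ from the group $1+\mathfrak t$ to the units of the completion of $\mathcal A$. For any series $K$ with $K(0)=1$, the Cauchy identity gives
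\begin{equation}\label{cauchy}
\Theta(K(U^\s))=\sum_\lambda\mathrm m_\lambda(K)\beta_{\lambda,\s}.
\end{equation}
In particular, $\sum_N\varepsilon_N=\Theta\big((1-U^{(1,0)})^{-1}\big)$.

Multiplication by $\sum_jY_j^k$ is a derivation of $\mathcal A$. It equals $\mathrm{ad}\,p_{(0,k)}/(\kappa^k-\kappa^{-k})$, because the two agree on the generators. So it corresponds to the derivation $\mathrm{ad}\,U^{(0,k)}/(\kappa^k-\kappa^{-k})$ of the associative algebra $\mathfrak t$. Exponentiating, we see that multiplication by $\prod_jH(Y_j)$ corresponds to an automorphism of $\mathfrak t$ sending $U^{(1,0)}$ to $\sum_dh_dU^{(1,d)}$. Thus the left side of the lemma is the image under $\Theta$ of
$$\Big(1-\sum_dh_dU^{(1,d)}\Big)^{-1}=\sum_{N}\sum_{d_1,\dots,d_N}h_{d_1}\cdots h_{d_N}\,U^{(1,d_1)}\cdots U^{(1,d_N)} .$$

\emph{Step 4.} This is a sum over lattice paths with steps $(1,d_i)$. Cut each path at the vertices of its concave majorant. It becomes, in a unique way, a sequence of pieces with strictly decreasing slopes, each lying weakly below its chord.

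For a piece with chord $k\s$, the product of the steps is $U^{k\s}$ times $\kappa$ to the power
$$\sum_{i<j}(d_i-d_j)=-2\sum_i(\lfloor ib/a\rfloor-d_1-\dots-d_i)-k(a-1).$$
So the sum over paths equals $\prod_\s H_\s(\kappa^{1-a}U^\s)$. Now apply $\Theta$ and (\ref{cauchy}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{hn}]
Draw each factor $\beta_{k,\s}$ on the torus as a thin straight band of $k$ strands carrying a symmetrizer. Place the bands of equal slope side by side, and cut the torus along a general vertical circle. Steeper bands lie on top, so all crossings are positive. Lifts of two strands cross at most once.

Since closure is injective, the product is therefore the class of $\varepsilon_\Pp T_\omega$. Here the blocks of $\Pp$ are the cross-sections of the bands, and $\ell(\omega)=\ell$ is the number of crossings. Its trace is $\kappa^\ell\Av(\Pp\omega)$.

Give each $\mathbf e_i$ the slope of its strand. Let $\Pp_0$ be the subgroup of $\Pp$ preserving slopes, and let $\Pp_+$ and $\Pp_-$ be the unipotent subgroups raising and lowering them. On the strands of slope $\s$, the permutation $\omega$ is the order-preserving shift by $k_\s b$. Thus $\Pp_0\omega$ is the block-diagonal set in the statement.

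A steeper strand that starts above another one stays above it, and their distance tends to infinity. Hence the groups $\omega^j\Pp_+\omega^{-j}$ and $\omega^{-j}\Pp_-\omega^j$ decrease to the identity as $j$ grows. Every block has a single slope, so the Iwahori factorization holds: $\Pp^{(j)}=\Pp\cap\omega^j\Pp\omega^{-j}$ is the product, in any order, of $\omega^j\Pp_+\omega^{-j}$, $\Pp_0$ and $\Pp_-$.

We finish with the contraction argument familiar from Casselman's work on Jacquet modules. The element $g_+g_0g_-\omega$ is conjugate to $g_0g_-(\omega g_+\omega^{-1})\omega$. Hence $\Av(\Pp^{(j)}\omega)=\Av(\Pp^{(j+1)}\omega)$. Conjugating $\Pp^{(2j)}\omega$ by $\omega^{-j}$ makes both unipotent factors small. For large $j$ they do not affect a given coefficient of $\Phi$. So $\Av(\Pp\omega)=\Av(\Pp_0\omega)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pure}]
Call a matrix $\gamma\in\Mat_{ka}(\oo)$ with nonzero determinant \emph{$\s$-pure} if the lattice $\Lambda=\oo^{ka}$ is preserved by every Laurent monomial in $x$ and $y=\gamma$ of non-negative weight. The lattices $\Lambda_j=x'^{\,j}\Lambda$ then form a chain with quotients of dimension $k$, and
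$$x\Lambda_j=\Lambda_{j+a},\qquad\gamma\Lambda_j=\Lambda_{j+b}.$$
Conversely, if such a chain through $\Lambda$ exists, then $\gamma$ is pure and the chain is unique. The refinements of the chain compatible with $x$ and $\gamma$ are the $\theta$-invariant flags in $\Lambda/x'\Lambda$.

The coset $\Pp_{\lambda,\s}\rho^{kb}$ consists of the matrices compatible with the standard refined chain of type $\lambda$. All such chains through $\Lambda$ form the variety $GL_{ka}(\oo)/\Pp_{\lambda,\s}$. Hence $\Av(\Pp_{\lambda,\s}\rho^{kb})$ is the mean value of $[\mathrm{Fl}_\lambda(\Lambda/x'\Lambda)]\,\Phi$ over the pure matrices.

Now run the Euclidean algorithm on $(a,b)$. If $b\ge a$, the map $\gamma\mapsto\gamma/x$ takes the $(a,b)$-pure matrices onto the $(a,b-a)$-pure ones and multiplies the measure by a constant. If $0<b<a$, exchange $x$ and $y$. The $(a,b)$-pure modules become the $(b,a)$-pure ones, and $\nu$ is preserved by Lemma \ref{measure}. Neither step changes mean values.

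We arrive at the slope $(1,0)$, with coordinates $x',\theta$, where purity means $\theta\in GL_k(\mathbb C[[x']])$. Since $\dim\Lambda/f_\alpha\Lambda=k\ord_\s f_\alpha+\dim\Lambda/\tilde f_\alpha\Lambda$, we obtain
$$\sum_{|\lambda|=k}\xi^\lambda\Av(\Pp_{\lambda,\s}\rho^{kb})=\frac{t^{k\ord_\s f}}{(q)_k}\int_{GL_k(\mathbb C[[x']])}\wt_{H_\s}(\theta(0))\,t^{\dim\Lambda/\tilde f\Lambda}\,d\mu .$$
Here $H_\s=\prod(1-\xi_jz)^{-1}$, and $\lambda$ runs over all sequences.

Omit the factor $t^{k\ord_\s f}$ and sum over $k$ with weight $z^k$. Let $S\subset E_\s$ be a finite set containing the zeros of the $\tilde f_\alpha$ and the points to be missed. By the Fitting decomposition the sum equals $J(z)\prod_{p\in S}W_p(z)$. The series $J$ comes from the eigenvalues outside $S$ and does not depend on $f$.

For $f_\alpha=1$ all the mean values are $1$, so $H_\s=J\,\Pi_{H_\s}^{|S|}$. Hence the sum is $K_\s$. In particular it is symmetric in the $\xi_j$, which gives the stated form. If a point $p$ is to be missed, the corresponding Fitting summand is zero, and $W_p$ is replaced by $1$.
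\end{proof}

\end{document}
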